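\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\let\leq\leqslant
\let\geq\geqslant

\title[A short proof for triangle-free rectangle overlap graphs]
{A short proof that triangle-free rectangle overlap graphs are $O(\log\log n)$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krawczyk, Pawlik and Walczak proved that triangle-free overlap graphs of $n$ axis-parallel rectangles have chromatic number $O(\log\log n)$, which is the right order of magnitude.
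We give a short proof from first principles, with the explicit bound $64(\lceil\log_2\log_2(n+1)\rceil+1)$.
After two simple reductions, the rectangles are sorted into about $\log_2n$ ranks, and we show that $16$ colors pay for halving the number of ranks.
The proof needs no on-line coloring, no heavy-light decomposition, no reduction to directed families, and no theorem on coloring curves.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{chromatic number} $\chi(G)$ of a graph $G$ is the least number of colors in a \emph{proper coloring} of $G$, one that gives different colors to the two ends of each edge.
A graph without three pairwise adjacent vertices is \emph{triangle-free}.
Two sets are \emph{nested} if one is a subset of the other, and they \emph{overlap} if they have a common point and are not nested.
Joining the overlapping pairs in a finite family of sets gives its \emph{overlap graph}, and joining all intersecting pairs gives its \emph{intersection graph}.

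In several geometric classes, forbidding triangles is enough to bound the chromatic number.
Asplund and Gr\"unbaum \cite{AG60} showed this for intersection graphs of axis-parallel rectangles, and Gy\'arf\'as \cite{Gya85} for overlap graphs of intervals.
It fails for overlap graphs of axis-parallel rectangles, which are also the intersection graphs of \emph{frames}, the boundaries of such rectangles.
Indeed, Pawlik et al.\ \cite{PKK+13} represented by frames a sequence of triangle-free graphs, going back to Burling \cite{Bur65}, that have $n$ vertices and need $\Theta(\log\log n)$ colors.
Krawczyk, Pawlik and Walczak \cite{KPW15} established the matching upper bound.
We give a new proof of their theorem, in the following explicit form.

\begin{theorem}
\label{thm:main}
Let $k\geq 0$ be an integer.
If $G$ is a triangle-free overlap graph of $n$ axis-parallel rectangles, or a triangle-free intersection graph of $n$ frames, and $n<2^{2^k}$, then $\chi(G)\leq 64(k+1)$.
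In particular, $\chi(G)=O(\log\log n)$.
\end{theorem}

The proof in \cite{KPW15} has three parts.
A double induction, which invokes the theorem of Asplund and Gr\"unbaum and a theorem on coloring grounded curves \cite{McG00,Suk14}, reduces the problem to \emph{directed} families, in which frames intersect in only one of the seven possible ways.
These families are then translated into strategies in an on-line coloring game.
Finally, the resulting graphs are colored using heavy-light decomposition and an analysis of First-fit.
Krawczyk and Walczak \cite{KW17} developed the on-line method further and obtained $O_\omega((\log\log n)^{\omega-1})$ colors for clique number $\omega$.
Walczak \cite{Wal24} proved the bound $O(\log\log n)$ for triangle-free families of L-shapes by a reduction to the directed case of \cite{KPW15}.

Our argument works with the rectangles throughout and relies on no cited result.
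Its main step, Lemma \ref{lem:anchored}, colors a subfamily with boundedly many colors whenever the rectangles inside each of its maximal members have neighbors passing through a few fixed points on the boundary of that member.
This step treats all the remaining types of intersections at once, so the reduction to directed families can be replaced by a one-paragraph observation, Lemma \ref{lem:horizontal}.

Several ingredients are borrowed, although we prove all that we use.
Lemma \ref{lem:layer} is the breadth-first search argument of Gy\'arf\'as \cite{Gya85}, as adapted to frames in \cite[Lemmas 2.2 and 6.2]{KPW15}.
Clean families appear in \cite{KM13,KPW15}.
Lemma \ref{lem:antichain} is a standard count of corners; see \cite{AG60} and \cite[Lemma 3]{CW21}.
Our ranks record the usual divide and conquer by parallel lines, used for instance in \cite{AKS98}, and halving their range resembles the usual coloring of shift graphs.
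The plan of gaining the two logarithms one after the other comes from \cite{KPW15}, as does the idea of letting a rectangle inherit part of its color from one that contains it.

\section{Overview}
\label{sec:overview}

A \emph{rectangle} is a product $A=X(A)\times Y(A)$ of two closed bounded intervals of positive length.
A \emph{family} is a finite set of rectangles.
Graph terms applied to a family, including the symbol $\chi$, refer to its overlap graph.
A member of a family is \emph{maximal} if no other member contains it.

We assume \emph{general position}: no two sides of the rectangles in a family are collinear.
To achieve it, move all four sides of each rectangle $A$ outwards by $\varepsilon_A$, where the numbers $\varepsilon_A>0$ are distinct and small enough to preserve all strict inequalities between coordinates.
If they increase with inclusion, the overlap graph does not change.
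If they decrease with inclusion, the new overlap graph is the intersection graph of the original frames.
Thus it suffices to prove Theorem \ref{thm:main} for overlap graphs of families in general position.

We will repeatedly use the following observation:
\begin{equation}
\tag{$*$}\label{eq:up}
\text{if $U$ overlaps $A$,\quad $A\subseteq Z$,\quad and $U\not\subseteq Z$,\quad then $U$ overlaps $Z$.}
\end{equation}
Indeed, $U$ meets $Z$ because it meets $A$, and it does not contain $Z$ because it does not contain $A$.

A family is \emph{horizontal} if it satisfies (F1) below, and \emph{clean} if it satisfies (F2):
\begin{itemize}
\item[(F1)] whenever two members $A$ and $B$ overlap, the intervals $X(A)$ and $X(B)$ overlap, so that each of them contains an endpoint of the other;
\item[(F2)] no member is contained in the intersection of two overlapping members.
\end{itemize}
A family is \emph{vertical} if it satisfies (F1) with $Y$ in place of $X$.
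All three properties pass to subfamilies.
The next two lemmas secure (F1) and (F2), each at the cost of a factor of $2$.

\begin{lemma}
\label{lem:horizontal}
Every triangle-free family is the union of a horizontal and a vertical subfamily.
\end{lemma}

\begin{lemma}
\label{lem:layer}
Every triangle-free family $\cF$ has a clean subfamily $\cL$ with $\chi(\cF)\leq 2\chi(\cL)$ and with the following property: if $A,Z\in\cL$ and $A\subsetneq Z$, then some member of $\cF$ overlaps both $A$ and $Z$.
\end{lemma}

It remains to color the families that these reductions produce.

\begin{lemma}
\label{lem:coloring}
Every clean horizontal triangle-free family of fewer than $2^{2^k}$ rectangles has chromatic number at most $16(k+1)$.
\end{lemma}

By Lemmas \ref{lem:layer} and \ref{lem:coloring}, a horizontal triangle-free family of fewer than $2^{2^k}$ rectangles needs at most $32(k+1)$ colors.
By symmetry, the same holds for a vertical one, and Lemma \ref{lem:horizontal} gives Theorem \ref{thm:main}.

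Section \ref{sec:anchored} contains the main step, from which Lemma \ref{lem:coloring} is deduced in Section \ref{sec:coloring}.
Lemmas \ref{lem:horizontal} and \ref{lem:layer} are proved in Section \ref{sec:reduction}, independently of those two sections.

\section{Anchored families of rectangles}
\label{sec:anchored}

In this section, $\cF$ is a clean horizontal triangle-free family.

\begin{lemma}
\label{lem:antichain}
If no two members of $\cM\subseteq\cF$ are nested, then $\chi(\cM)\leq 4$.
\end{lemma}

\begin{proof}
Let $A,B\in\cM$ overlap.
Each of the two endpoints of $Y(A)\cap Y(B)$ is the height of a horizontal side of $A$ or $B$, and by (F1) that side has an end in $A\cap B$.
So $A\cap B$ contains two of the $4|\cM|$ corners of members of $\cM$.
The sets $A\cap B$ for different edges $AB$ are disjoint, since three members of $\cM$ with a common point would form a triangle, and none of these sets contains a highest corner.
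Hence a nonempty $\cM$ has fewer than $2|\cM|$ edges, and so it has a member of degree at most $3$.
Remove that member, color the rest by induction, and put it back.
\end{proof}

Let $s\geq 1$.
A subfamily $\cA\subseteq\cF$ is \emph{$s$-anchored} if, for every maximal member $Z$ of $\cA$, there are $s$ points on the boundary of $Z$, called the \emph{anchors} of $Z$, such that
\begin{itemize}
\item[(A)] every $A\in\cA$ with $A\subsetneq Z$ overlaps a member of $\cF$ that contains an anchor of $Z$.
\end{itemize}

\begin{lemma}
\label{lem:anchored}
If $\cA\subseteq\cF$ is $s$-anchored, then $\chi(\cA)\leq 4s$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:antichain}, the maximal members of $\cA$ have a proper $4$-coloring $\phi$.
For each $A\in\cA$, choose a maximal member $Z_A$ of $\cA$ containing $A$.
If $A\neq Z_A$, choose also $U_A\in\cF$ and $i_A\in\{1,\ldots,s\}$ so that $U_A$ overlaps $A$ and contains the $i_A$-th anchor of $Z_A$.
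If $A=Z_A$, let $i_A=1$.
Give $A$ the color $(\phi(Z_A),i_A)$.

Suppose that $A,B\in\cA$ overlap and have the same color.
Then $Z_A$ and $Z_B$ intersect and $\phi(Z_A)=\phi(Z_B)$, so they are the same rectangle $Z$.
As $A$ and $B$ are not nested, neither equals $Z$.
Thus $U_A$ and $U_B$ are defined, and they contain a common point $p$ of the boundary of $Z$; see Figure \ref{fig:anchor}.

We have $U_A\neq Z$, because $U_A$ overlaps $A$.
By general position, a member of $\cF$ properly contained in $Z$ cannot contain $p$.
So $U_A\not\subseteq Z$, and $U_A$ overlaps $Z$ by \eqref{eq:up}.
Likewise, $U_B$ overlaps $Z$.
Since $\cF$ is triangle-free, $U_A$ and $U_B$ do not overlap.
They share the point $p$, so they are nested (possibly equal), say $U_B\subseteq U_A$.

Now $B\subseteq Z$ and $Z$ overlaps $U_A$, so $B\not\subseteq U_A$ by (F2).
As $B$ overlaps $U_B\subseteq U_A$, it overlaps $U_A$ by \eqref{eq:up}.
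Hence $A$, $B$ and $U_A$ form a triangle, a contradiction.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9]
  \fill[black!15] (3.2,1.3) rectangle (4,2);
  \draw[thick] (0,0) rectangle (6,3);
  \draw[dashed] (-1.5,0.9) rectangle (4,4.2);
  \draw[dashed] (-0.8,1.6) rectangle (1.6,3.8);
  \draw (1.1,0.3) rectangle (4.7,2);
  \draw (3.2,1.3) rectangle (5.4,2.7);
  \fill (0,3) circle (2pt);
  \node[above left] at (0,3) {$p$};
  \node[above left] at (6,0) {$Z$};
  \node[below left] at (4,4.2) {$U_A$};
  \node[below left] at (1.6,3.8) {$U_B$};
  \node[above left] at (4.7,0.3) {$B$};
  \node[below left] at (5.4,2.7) {$A$};
\end{tikzpicture}
\caption{In the proof of Lemma \ref{lem:anchored}, the larger of $U_A$ and $U_B$ overlaps both $A$ and $B$.}
\label{fig:anchor}
\end{figure}

\begin{corollary}
\label{cor:line}
If a horizontal line $h$ meets all members of $\cG\subseteq\cF$, then $\chi(\cG)\leq 16$.
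\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:layer} to $\cG$ to obtain $\cL\subseteq\cG$.
As the anchors of a maximal member $Z$ of $\cL$, take the two ends of the segment $Z\cap h$.
If $A\in\cL$ and $A\subsetneq Z$, then some $U\in\cG$ overlaps both $A$ and $Z$.
By (F1), $X(U)$ contains an endpoint of $X(Z)$.
Since $U$ meets $h$, it contains an anchor of $Z$.
Thus $\cL$ is $2$-anchored, and $\chi(\cG)\leq 2\chi(\cL)\leq 16$ by Lemma \ref{lem:anchored}.
\end{proof}

\section{Coloring clean horizontal families}
\label{sec:coloring}

\begin{proof}[Proof of Lemma \ref{lem:coloring}]
Let $\cF$ be a clean horizontal triangle-free family of $n<2^{2^k}$ rectangles.
Let $h_1,\ldots,h_n$ be the lines containing their bottom sides, listed from lowest to highest.
The \emph{rank} of $h_i$ is the greatest $r$ such that $2^r$ divides $i$.
Between any two lines of equal rank there is a line of greater rank.
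The \emph{rank} of a member of $\cF$ is the greatest rank of a line that meets it.
All ranks belong to $\{0,\ldots,2^k-1\}$, so it suffices to prove the following by induction on $j$:
\begin{quote}
\emph{if the ranks of the members of $\cG\subseteq\cF$ lie among $2^j$ consecutive integers, then $\chi(\cG)\leq 16(j+1)$.}
\end{quote}

Let $j=0$, so that all members of $\cG$ have the same rank $r$.
The union of the rectangles in a connected component of $\cG$ is a connected set that avoids all lines of rank greater than $r$.
Hence it meets only one line of rank $r$, and every rectangle in the component must meet that line.
By Corollary \ref{cor:line}, each component is $16$-colorable, and therefore so is $\cG$.

Let $j\geq 1$.
Split the $2^j$ consecutive integers into a lower and an upper half, and split $\cG$ accordingly into $\cG^-$ and $\cG^+$.
Let $\cA$ consist of the members of $\cG^-$ that overlap some member of $\cG^+$.

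We claim that $\cA$ is $4$-anchored, with corners as anchors.
Let $A,Z\in\cA$ with $A\subsetneq Z$, and let $U\in\cG^+$ overlap $A$.
The rank of $U$ exceeds that of $Z$, so $Y(U)\not\subseteq Y(Z)$.
These two intervals intersect, so $Y(U)$ contains an endpoint of $Y(Z)$.
Moreover, $U$ overlaps $Z$ by \eqref{eq:up}, so $X(U)$ contains an endpoint of $X(Z)$ by (F1).
Hence $U$ contains a corner of $Z$, which proves the claim.

Lemma \ref{lem:anchored} now gives $\chi(\cA)\leq 16$.
No edge joins $\cG^-\setminus\cA$ to $\cG^+$, so the induction hypothesis yields
\[
\chi(\cG)\leq\chi(\cA)+\max\{\chi(\cG^-\setminus\cA),\,\chi(\cG^+)\}\leq 16+16j.\qedhere
\]
\end{proof}

\section{Reduction to clean horizontal families}
\label{sec:reduction}

\begin{proof}[Proof of Lemma \ref{lem:horizontal}]
Let $\cF$ be triangle-free.
The members $A$ that overlap no $B\in\cF$ with $X(A)\subseteq X(B)$ form a horizontal family.
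Those that overlap no $C\in\cF$ with $Y(A)\subseteq Y(C)$ form a vertical family.
Suppose that some $A\in\cF$ belongs to neither, and take such $B$ and $C$.
Choosing $x\in X(A)\cap X(C)$ and $y\in Y(A)\cap Y(B)$, we get a point $(x,y)\in B\cap C$.
If $B$ and $C$ were nested, the larger of them would contain $X(A)\times Y(A)=A$, whereas it overlaps $A$.
So $B$ and $C$ overlap and form a triangle with $A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:layer}]
We may assume that $\cF$ is nonempty and, passing to a component of greatest chromatic number, that it is connected.
Fix a maximal member $R$ of $\cF$, and let $\cL_d$ be the set of members at distance $d$ from $R$ in the overlap graph.
Choose $d$ with $\chi(\cL_d)$ greatest, and let $\cL=\cL_d$.
Using one palette for even distances and another for odd distances, we see that $\chi(\cF)\leq 2\chi(\cL)$.
If $d=0$, then $\cL=\{R\}$ and we are done, so let $d\geq 1$.

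Let $A\in\cL$, and take a shortest path $R=R_0,R_1,\ldots,R_d=A$.
We show that $R_{d-1}$ overlaps every $Z\in\cL$ with $A\subseteq Z$.
Since $R_0\not\subseteq Z$ and $R_d\subseteq Z$, there is $i<d$ with $R_i\not\subseteq Z$ and $R_{i+1}\subseteq Z$.
By \eqref{eq:up}, $R_i$ overlaps $Z$.
As $Z$ is at distance $d$ from $R$, this forces $i=d-1$.

This proves the last property in the lemma.
It also shows that $\cL$ is clean, because two overlapping members of $\cL$ containing $A$ would form a triangle with $R_{d-1}$.
\end{proof}

\section{Problems}

The construction in \cite{PKK+13} needs at least $\log_2\log_2n-O(1)$ colors, and Theorem \ref{thm:main} uses at most $64\log_2\log_2n+O(1)$.
We have made no attempt to optimize the factor $64$.

\begin{problem}
Do $(1+o(1))\log_2\log_2n$ colors suffice for triangle-free overlap graphs of $n$ rectangles?
\end{problem}

Our proof uses the absence of triangles both in the reductions and in Lemma \ref{lem:anchored}.
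It therefore leaves open the case of larger cliques, raised in \cite{KPW15}.
For clean families, the next question has a positive answer \cite{KW17}.

\begin{problem}
For fixed $\omega\geq 3$, is every overlap graph of $n$ rectangles with clique number $\omega$ colorable with $O(\log\log n)$ colors?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AKS98}
P.~K. Agarwal, M.~van Kreveld, and S.~Suri.
Label placement by maximum independent set in rectangles.
\emph{Comput. Geom.}, 11:209--218, 1998.

\bibitem{AG60}
E.~Asplund and B.~Gr\"unbaum.
On a coloring problem.
\emph{Math. Scand.}, 8:181--188, 1960.

\bibitem{Bur65}
J.~P. Burling.
\emph{On coloring problems of families of polytopes}.
PhD thesis, University of Colorado, Boulder, 1965.

\bibitem{CW21}
P.~Chalermsook and B.~Walczak.
Coloring and maximum weight independent set of rectangles.
In \emph{Proceedings of SODA 2021}, pages 860--868. arXiv:2007.07880.

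\bibitem{Gya85}
A.~Gy\'arf\'as.
On the chromatic number of multiple interval graphs and overlap graphs.
\emph{Discrete Math.}, 55:161--166, 1985. Corrigendum: 62:333, 1986.

\bibitem{KM13}
A.~V. Kostochka and K.~G. Milans.
Coloring clean and $K_4$-free circle graphs.
In J.~Pach, editor, \emph{Thirty Essays on Geometric Graph Theory}, pages 399--414. Springer, 2013.

\bibitem{KPW15}
T.~Krawczyk, A.~Pawlik, and B.~Walczak.
Coloring triangle-free rectangle overlap graphs with $O(\log\log n)$ colors.
\emph{Discrete Comput. Geom.}, 53:199--220, 2015. arXiv:1301.0541.

\bibitem{KW17}
T.~Krawczyk and B.~Walczak.
On-line approach to off-line coloring problems on graphs with geometric representations.
\emph{Combinatorica}, 37:1139--1179, 2017. arXiv:1402.2437.

\bibitem{McG00}
S.~McGuinness.
Colouring arcwise connected sets in the plane I.
\emph{Graphs Combin.}, 16:429--439, 2000.

\bibitem{PKK+13}
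A.~Pawlik, J.~Kozik, T.~Krawczyk, M.~Laso\'n, P.~Micek, W.~T. Trotter, and B.~Walczak.
Triangle-free geometric intersection graphs with large chromatic number.
\emph{Discrete Comput. Geom.}, 50:714--726, 2013. arXiv:1212.2058.

\bibitem{Suk14}
A.~Suk.
Coloring intersection graphs of $x$-monotone curves in the plane.
\emph{Combinatorica}, 34:487--505, 2014.

\bibitem{Wal24}
B.~Walczak.
Coloring triangle-free L-graphs with $O(\log\log n)$ colors.
\emph{European J. Combin.}, 117:103831, 2024. arXiv:2002.10755.

\end{thebibliography}

\end{document}
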